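\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\wFP}{wFP}
\DeclareMathOperator{\Fin}{F}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{namedstyle}{}{\topsep}{\itshape}{}{\bfseries}{.}{ }{#3}
\theoremstyle{namedstyle}
\newtheorem*{named}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title{Fibre products of groups and a short proof of the\\
Weak $n$-$(n+1)$-$(n+2)$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuckuck's Weak $n$-$(n+1)$-$(n+2)$ Theorem gives conditions under which a fibre
product of groups, and each of its finite index subgroups, has finitely generated
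homology up to degree $n+1$. We prove it under its original hypotheses without
spectral sequences. A resolution for one factor is turned into a resolution for
the common quotient by attaching finitely many cells, and the long exact homology
sequence controls each step. With one further observation, the same argument
gives a short proof of the theorem of Cohen and Shusterman on the properties
$\FP_{n+1}$ and $\Fin_{n+1}$.
\end{abstract}

\section{Introduction}

The subject of this note is the homology of fibre products. Throughout, $n\geq 0$
is an integer, $\pi_1:\G_1\to Q$ and $\pi_2:\G_2\to Q$ are epimorphisms of groups
with kernels $N_1$ and $N_2$, and
\[P:=\{(\gamma_1,\gamma_2)\in\G_1\times\G_2\mid\pi_1(\gamma_1)=\pi_2(\gamma_2)\}\]
is their fibre product. Which finiteness properties does $P$ inherit from these
groups? We first recall what is known, then state the theorem we wish to reprove
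and explain how our argument differs from the existing one.

\paragraph{Background}
Subgroups of direct products can be assembled from fibre products, so this
question governs the finiteness properties of such subgroups. In low dimensions
it is answered by the $1$-$2$-$3$ Theorem: $P$ is finitely presented if $N_1$ is
finitely generated, $\G_1$ and $\G_2$ are finitely presented and $Q$ is of type
$\Fin_3$. This was proved in \cite{BBMS} for $\pi_1=\pi_2$; for the general
statement see \cite[Theorem B]{BHMS}.

Kuckuck \cite{Kuckuck} conjectured the analogue in all dimensions, and
Kochloukova and Lima \cite{KL} studied its counterpart for the properties
$\FP_n$. Cohen and Shusterman \cite{CS} have recently proved the first
conjecture, and the second for finitely presented $Q$; they also show that the
second fails without this proviso. When $Q$ is virtually nilpotent, Kuckuck
\cite{Kuckuck26} has since obtained a sharper result in which both kernels
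contribute, together with a version for homology groups when $\Z Q$ is coherent.

\paragraph{The Main Theorem}
The general result of \cite{Kuckuck} concerns the property $\wFP_n$, which asks
that every finite index subgroup have finitely generated integral homology in
degrees $\leq n$.

\begin{named}[The Weak $n$-$(n+1)$-$(n+2)$ Theorem
{\cite[Section 5]{Kuckuck}}]
Suppose that $N_1$ has type $\wFP_n$, that $\G_1$ has type $\wFP_{n+1}$, that
$\G_2$ has type $\FP_{n+1}$ and that $Q$ has type $\FP_{n+2}$. Then $P$ has type
$\wFP_{n+1}$.
\end{named}

The later results do not contain this one, since they assume more about $N_1$,
$\G_1$ and $Q$, and the only proof we know of at this level of generality is the
original. That proof revolves around $H_{n+1}(N_1)$, a group about which nothing
is assumed. It follows two entries of the Lyndon--Hochschild--Serre spectral
sequence of $\pi_1$ from page to page, to show that the $Q$-coinvariants of
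$H_{n+1}(N_1)$ are finitely generated. It then matches the action of $Q$ on this
group with that of $\G_2$, and feeds the outcome into a second spectral sequence,
for $P\to\G_2$.

\paragraph{Results}
Sections \ref{sec:prelim} and \ref{sec:weak} contain a complete new proof of the
Main Theorem (Theorem \ref{thm:weak}). It uses no spectral sequence and no group
action on homology, and $H_{n+1}(N_1)$ never appears.

Although the proof is algebraic, it follows a simple picture. A classifying space
for $\G_1$ fibres over one for $Q$ with fibre $\mathrm{B}N_1$, and its pullback
to $\mathrm{B}\G_2$ is a classifying space for $P$. As $\pi_2$ is onto, we can get
from $\mathrm{B}\G_2$ to $\mathrm{B}Q$ by attaching cells of dimension
\emph{at least two}. Upstairs this takes us from $\mathrm{B}P$ to
$\mathrm{B}\G_1$, and a $p$-cell kills at most a quotient of $H_{k+1-p}(N_1)$ in
degree $k$. For $k\leq n+1$ and $p\geq2$ that group is finitely generated, and
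only finitely many cells matter.

In Section \ref{sec:strong}, which is not needed for the Main Theorem, we run the
same argument in cohomology and recover the main result of \cite{CS}.

\begin{named}[Theorem \ref{thm:strong} (Cohen--Shusterman)]
Suppose that $N_1$ has type $\FP_n$, that $\G_1$ and $\G_2$ have type
$\FP_{n+1}$, and that $Q$ is finitely presented and has type $\FP_{n+2}$. Then
$P$ has type $\FP_{n+1}$.
\end{named}

\paragraph{Related arguments}
Killing homology by attaching finitely many cells is a classical technique
\cite{Wall65}; a recent use close to ours is \cite[Lemma 2.1]{LS}. Building an
extension cell by cell over its quotient goes back to Wall \cite{Wall61}, and is
used for fibre products in \cite[Section 4]{Kuckuck}. The nearest relative of our
argument is in \cite{CS}, where one reduces to the case of free $\G_2$, enlarges
a bouquet of circles to a complex for $Q$, and compares and truncates explicit
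Wall resolutions for $P$ and $\G_1$. Here a tensor product takes the place of
those resolutions, and $\G_2$ need not be free. The observation that the
hypotheses pass to finite index subgroups (Lemma \ref{lem:index}) is Kuckuck's.
The chain maps lifting conjugation that we use in Section \ref{sec:strong} also
play a part in \cite{CS}.

\section{Fibre products and their finite index subgroups}
\label{sec:prelim}

\begin{notation}
Chain complexes live in degrees $\geq0$. Tensor products are over $\Z$ and carry
the diagonal action, and $M_G$ denotes the coinvariants of a $G$-module $M$. We
write $H_k(G)$ for $H_k(G;\Z)$, which is zero for $k<0$. A \emph{resolution for
$G$} is a free resolution of the trivial $G$-module $\Z$. The group $G$ has type
$\FP_m$ if it has a resolution that is finitely generated in degrees $\leq m$.
\end{notation}

We need two textbook facts about a group $G$ of type $\FP_m$. The first is a
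consequence of Schanuel's lemma.
\begin{enumerate}
\item[(F1)] If $F_j\to\dots\to F_0\to\Z\to0$ is exact, the $F_i$ are finitely
generated free $G$-modules and $j<m$, then the leftmost map has finitely
generated kernel \cite[VIII.4.3]{Brown}.
\item[(F2)] Finite index subgroups of $G$ have type $\FP_m$
\cite[VIII.5.1]{Brown}, and so does any group mapping onto $G$ with finite kernel
\cite[Proposition 2.7]{Bieri}.
\end{enumerate}

Identify $N_1$ and $N_2$ with the subgroups $N_1\times1$ and $1\times N_2$ of the
fibre product. They are normal in $P$, they intersect trivially, and
\begin{equation}\label{eq:quotients}
\G_1=P/N_2,\qquad \G_2=P/N_1,\qquad Q=P/N_1N_2.
\end{equation}
This is all we shall use about $P$, so we phrase the hypotheses in these terms.

\begin{defn}
Let $N_1$ and $N_2$ be normal subgroups of a group $P$ with $N_1\cap N_2=1$, and
define $\G_1$, $\G_2$, $Q$ by \eqref{eq:quotients}. The triple $(P,N_1,N_2)$ is
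\emph{admissible} if $N_1$, $\G_1$, $\G_2$, $Q$ have types $\wFP_n$,
$\wFP_{n+1}$, $\FP_{n+1}$, $\FP_{n+2}$, respectively.
\end{defn}

For any such triple, $P$ embeds in $\G_1\times\G_2$, and $N_i$ maps
isomorphically onto the kernel of $\G_i\to Q$.

\begin{lemma}\label{lem:index}
Let $(P,N_1,N_2)$ be admissible, let $P'\leq P$ have finite index, and put
$N_i':=N_i\cap P'$. Then $(P',N_1',N_2')$ is admissible.
\end{lemma}
\begin{proof}
The groups $N_1'$, $P'/N_2'$ and $P'/N_1'$ are finite index subgroups of $N_1$,
$\G_1$ and $\G_2$. The map $P'/N_1'N_2'\to Q$ has image of finite index, and its
kernel is finite because $N_1'N_2'$ has finite index in
$N_1N_2\cong N_1\times N_2$. Now apply (F2) and the definition of $\wFP$.
\end{proof}

\section{Homology of fibre products}
\label{sec:weak}

\subsection{Attaching cells}

The following lemma is the algebraic version of passing from $\mathrm{B}\G_2$ to
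$\mathrm{B}Q$.

\begin{lemma}\label{lem:cells}
Let $Q$ have type $\FP_{n+2}$. Let $C$ be a chain complex of free $Q$-modules,
finitely generated in degrees $\leq n+1$, such that $H_0(C)$ is the trivial
module $\Z$. Then there are complexes of free $Q$-modules
\[C=C(1)\subset C(2)\subset\dots\subset C(n+2)\]
such that each $C(p)/C(p-1)$ is a free module of finite rank $r_p$ concentrated
in degree $p$, and $C(n+2)$ agrees in degrees $\leq n+2$ with a resolution for
$Q$.
\end{lemma}
\begin{proof}
Let $2\leq p\leq n+2$, and suppose we have constructed $C(p-1)$ with $H_0=\Z$ and
$H_j=0$ for $0<j<p-1$. Its modules in degrees $\leq p-1$ are finitely generated,
so by (F1) its module of $(p-1)$-cycles is finitely generated. Form $C(p)$ by
adding, as a direct summand in degree $p$, a finitely generated free module whose
boundary map is onto these cycles. This kills $H_{p-1}$ and leaves the lower
homology unchanged. At the end $H_j(C(n+2))=0$ for $0<j\leq n+1$, so the part of
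$C(n+2)$ in degrees $\leq n+2$ extends to a resolution.
\end{proof}

\subsection{The Weak $n$-$(n+1)$-$(n+2)$ Theorem}

\begin{thm}\label{thm:weak}
If $(P,N_1,N_2)$ is admissible, then $P$ has type $\wFP_{n+1}$.
\end{thm}
\begin{proof}
Fix $k\leq n+1$. By Lemma \ref{lem:index}, it is enough to show that $H_k(P)$ is
finitely generated.

Let $A$ be a resolution for $\G_1$, and let $B$ be a resolution for $\G_2$ that
is finitely generated in degrees $\leq n+1$. Then $C:=B_{N_2}$ is a complex of
free $Q$-modules to which Lemma \ref{lem:cells} applies. For any complex $X$ of
$Q$-modules put
\[T(X):=(A\otimes X)_{\G_1}.\]
We identify the homology of $T(X)$ in three cases.
\begin{enumerate}
\item[(i)] $H_*T(\Z Q)=H_*(N_1)$, since $(A\otimes\Z Q)_{\G_1}\cong A_{N_1}$.
\item[(ii)] $H_*T(C)=H_*(P)$. Indeed, $A\otimes B$ is a resolution for
$\G_1\times\G_2$, hence for its subgroup $P$. As $N_2$ acts trivially on $A$ and
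$P/N_2=\G_1$, we have $(A\otimes B)_P=(A\otimes B_{N_2})_{\G_1}$.
\item[(iii)] $H_kT(C(n+2))=H_k(\G_1)$. Indeed, $C(n+2)$ agrees in degrees
$\leq k+1$ with a resolution $E$ for $Q$, and $A\otimes E$ is a resolution for
$\G_1$.
\end{enumerate}
The inclusion $C(p-1)\subset C(p)$ splits in each degree, so applying $T$ gives a
long exact homology sequence. By (i), part of it reads
\begin{equation}\label{eq:les}
H_{k+1-p}(N_1)^{r_p}\longrightarrow H_kT(C(p-1))\longrightarrow H_kT(C(p)).
\end{equation}
Since $p\geq2$ we have $k+1-p\leq n$, so the group on the left is finitely
generated. The middle group is therefore finitely generated whenever the one on
the right is. By (iii), $H_kT(C(n+2))$ is finitely generated. Taking
$p=n+2,\dots,2$ in turn, we find that so is $H_kT(C(1))$, and by (ii) this group
is $H_k(P)$.
\end{proof}

\begin{remark}
The proof also gives a bound. If $d$ denotes the least number of generators of an
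abelian group, then \eqref{eq:les} shows that for $k\leq n+1$
\[d(H_k(P))\leq d(H_k(\G_1))+\sum_{p=2}^{k+1}r_p\,d(H_{k+1-p}(N_1)),\]
where the $r_p$ were chosen with reference to $\pi_2$ alone.
\end{remark}

\section{The stronger finiteness properties}
\label{sec:strong}

In this section $N_1$ has type $\FP_n$, the groups $\G_1$ and $\G_2$ have type
$\FP_{n+1}$, and $Q$ has type $\FP_{n+2}$.

\subsection{Null systems}

Call a directed system $M=(M_i)$ of $G$-modules \emph{null} if
$\varinjlim M_i=0$. Subsystems and quotient systems of a null system are null.
Put $h^k(G;M):=\varinjlim H^k(G;M_i)$. We use the following standard criterion
\cite[Theorem 1.3]{Bieri}.
\begin{enumerate}
\item[(F3)] A group $G$ has type $\FP_m$ if and only if $h^k(G;M)=0$ for all
$k\leq m$ and all null systems $M$ of $G$-modules.
\end{enumerate}

\begin{lemma}\label{lem:null}
Let $M$ be a null system of $P$-modules and let $k\leq n+1$.
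\begin{enumerate}
\item[(a)] If $N_2$ acts trivially on every $M_i$, then $h^k(P;M)=0$.
\item[(b)] In any case, restriction $h^k(P;M)\to h^k(N_1;M)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $A$, $B$ and $C(p)$ as in the proof of Theorem \ref{thm:weak}. By (F1) we
may assume that $B_0=\Z\G_2$, with the usual augmentation. For a complex $X$ of
$P$-modules consider the cochain complex
\[U(X):=\varinjlim\Hom_P(A\otimes X,M_i).\]
The functor $U$ preserves short exact sequences that split in each degree, and
$H^*U(B)=h^*(P;M)$. By (F3), $h^q(N_1;M)=0$ for $q\leq n$.

(a) Here $M$ is a system of $\G_1$-modules and $U(B)=U(C(1))$. As in (i) and
(iii), we have $H^*U(\Z Q)=h^*(N_1;M)$ and $H^kU(C(n+2))=h^k(\G_1;M)$. The latter
group vanishes by (F3). The exact sequences
\[H^kU(C(p))\longrightarrow H^kU(C(p-1))\longrightarrow
h^{k+1-p}(N_1;M)^{r_p}=0\]
for $p=n+2,\dots,2$ now give $H^kU(C(1))=0$.

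(b) Let $B^{(p)}$ be the part of $B$ in degrees $\leq p$. Since
$A\otimes\Z[P/N_1]$ is induced from the $N_1$-complex $A$, we have
$H^*U(B^{(0)})=h^*(N_1;M)$, and the restriction map is the composite
\[H^kU(B)\to H^kU(B^{(n+1)})\to\dots\to H^kU(B^{(0)}).\]
The first map is injective because $U(B/B^{(n+1)})$ vanishes in degree $k$. The
others are injective because, for $1\leq p\leq n+1$, the group
$H^kU(B^{(p)}/B^{(p-1)})$ is a finite sum of copies of $h^{k-p}(N_1;M)=0$.
\end{proof}

\subsection{The $n$-$(n+1)$-$(n+2)$ Theorem}

It remains to remove the hypothesis on $N_2$ from part (a). This is the only step
that needs a finite presentation of $Q$.

\begin{thm}[Cohen--Shusterman {\cite[Theorem 1.6]{CS}}]\label{thm:strong}
If, in addition, $Q$ is finitely presented, then $P$ has type $\FP_{n+1}$.
\end{thm}
\begin{proof}
Let $M$ be a null system of $P$-modules. Lemma \ref{lem:null}(b) gives
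$h^k(P;M)=0$ for $k\leq n$. By (F3), we must show that every
$c\in h^{n+1}(P;M)$ is zero.

Let $S$ be a resolution for $N_1$ that is finitely generated in degrees $\leq n$.
Represent $c$ by a class in some $H^{n+1}(P;M_i)$, and represent the restriction
of this class to $N_1$ by a cocycle $f:S_{n+1}\to M_i$. We claim that, after
increasing $i$, the image $L$ of $f$ is fixed pointwise by $N_2$.

As $\G_2$ is finitely generated and $Q$ is finitely presented, there is a finite
set $\Sigma=\Sigma^{-1}\subset P$ such that $\Sigma\cup N_1$ generates $P$ and
$N_2$ is the normal closure of $\Sigma\cap N_2$ in $P$. For each $g\in\Sigma$
choose an augmentation-preserving chain map $\phi_g:S\to S$ with
\[\phi_g(ax)=(g^{-1}ag)\,\phi_g(x)\qquad(a\in N_1,\ x\in S).\]
For $g\in N_2$ we take $\phi_g$ to be the identity, which we may since $N_2$
centralises $N_1$. The cocycle $x\mapsto g\,f(\phi_g x)$ represents the conjugate
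of $[f]$ by $g$, and classes restricted from $P$ are invariant under conjugation
\cite[III.8]{Brown}. Hence there are $N_1$-maps $u_g:S_n\to M_i$ with
\[g\,f(\phi_g x)-f(x)=u_g(\partial x)\qquad(x\in S_{n+1}).\]
Now $S_n$ is finitely generated, $\Sigma$ is finite and $M$ is null, so after
increasing $i$ all the $u_g$ vanish. Then $g^{-1}L\subset L$ for all
$g\in\Sigma$. Since $L$ is an $N_1$-submodule, it is thus a $P$-submodule.
Moreover $\Sigma\cap N_2$ acts trivially on $L$, and therefore so does its normal
closure $N_2$. This proves the claim.

Let $M'$ be the subsystem of $N_2$-fixed points in $M$, and consider the exact
sequence
\[h^{n+1}(P;M')\longrightarrow h^{n+1}(P;M)\longrightarrow h^{n+1}(P;M/M').\]
By the claim, the image of $c$ on the right restricts to zero on $N_1$, so it is
zero by Lemma \ref{lem:null}(b). The group on the left vanishes by Lemma
\ref{lem:null}(a). Hence $c=0$.
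\end{proof}

Kuckuck's conjecture follows from this just as it does in \cite{CS}.

\begin{cor}
If $N_1$ has type $\Fin_n$, the groups $\G_1$ and $\G_2$ have type $\Fin_{n+1}$
and $Q$ has type $\Fin_{n+2}$, then $P$ has type $\Fin_{n+1}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:strong}, $P$ has type $\FP_{n+1}$. For $n=0$ this says that
$P$ is finitely generated. For $n\geq1$, the $1$-$2$-$3$ Theorem quoted in the
Introduction shows that $P$ is finitely presented, and a finitely presented group
of type $\FP_{n+1}$ has type $\Fin_{n+1}$ \cite[VIII.7]{Brown}.
\end{proof}

\end{document}
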